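\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}

\title{A short proof of the Poisson limit for partitions of $G_{n,1/2}$ with degree congruence conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\Po{\mathrm{Po}}
\newcommand\A{\mathbf{A}}
\newcommand\bb{\mathbf{b}}

\begin{document}

\maketitle

\begin{abstract}
Fix $q\ge3$, and count the partitions of the random graph $G_{n,1/2}$ into $q$ induced subgraphs, each having all its degrees in a prescribed residue class modulo~$q$. Balister, Powierski, Scott and Tan proved that this count is asymptotically Poisson. We give a short proof of their theorem, for every $q\ge 3$ and every choice of residues. The main difficulty is to show that degenerate tuples of partitions are negligible in the factorial moments. We do this by adding one partition at a time, using little more than the equidistribution of a binomial random variable modulo~$q$.
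\end{abstract}

\section{Introduction}

By a theorem of Gallai (see~\cite{Lov}, Exercise 5.17), any graph can be split into two induced subgraphs with only even degrees. Caro, Krasikov and Roditty~\cite{CKR} asked whether a bounded number of parts is still enough when the degrees must be multiples of a given~$q$, and Scott~\cite{Sco} raised the corresponding question for random graphs and arbitrary residues. Ferber, Hardiman and Krivelevich~\cite{FHK} answered Scott's question by showing that, subject to a parity condition, $q+1$ parts suffice for almost every $G_{n,1/2}$.

The case of $q$ parts is critical, since there are $q^n$ ordered partitions and each succeeds with probability roughly~$q^{-n}$. It was settled by Balister, Powierski, Scott and Tan.

\begin{theorem}[\cite{BPST}]\label{thm:main}
Let $q\ge3$. The number of unordered partitions of\/ $G_{n,1/2}$ into $q$ induced subgraphs with all degrees divisible by $q$ converges in distribution to $\Po(1/q!)$ for odd~$q$, and to $\Po(2^q/q!)$ for even~$q$.
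\end{theorem}

They also allowed each part its own residue. Fix $r_1,\dots,r_q\in\{0,\dots,q-1\}$, and let $a_x$ be the number of $i$ with $r_i=x$. From now on a \emph{partition} is an ordered partition $A=(A_1,\dots,A_q)$ of $[n]$, possibly with empty parts. It is \emph{good} for $G=G_{n,1/2}$ if, for each~$i$, all degrees in $G[A_i]$ are congruent to $r_i$ modulo~$q$. Let $X_n$ count the good partitions, where two are identified if they differ by a permutation of parts with equal residues. Theorem~\ref{thm:main} is the case $r_1=\dots=r_q=0$ of the following result.

\begin{theorem}[\cite{BPST}]\label{thm:main2}
Let $q\ge3$, and let $c$ be the number of\/ $i$ for which $r_i$ is even. Then $X_n\xrightarrow{d}\Po\big(\kappa/\prod_x a_x!\big)$, where
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0mm]
\item $\kappa=1$ if\/ $q$ is odd;
\item $\kappa=2^c$ if\/ $q$ is even and $c>0$;
\item $\kappa=2$ if\/ $q$ is even, $c=0$, and $n$ is restricted to even values.
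\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main2}. The proof in~\cite{BPST}, which is the only one we know of, expands the $k$th factorial moment as a Fourier sum over $k$-tuples of partitions and assignments of roots of unity. Two vertex-replacement arguments reduce the error terms to counting solutions of linear systems over $\Z/q\Z$. These counts are controlled by an extremal inequality for subsets of $[q]^k$, whose equality cases must then be classified.

We need none of these steps. We bound the probability that a tuple of partitions is good by a \emph{weight}, which is a product of one factor for each vertex. Appending a partition and summing over all its choices multiplies the weight by at most~$e^{o(n)}$. It is therefore enough to find an exponential saving at the first partition that is not in general position with respect to its predecessors. The predecessors are in general position themselves, and this makes the saving easy to find. Roots of unity appear only in the main term, in a lemma about a single graph.

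Several ingredients come from earlier work. From~\cite{BPST} we keep the method of moments, the division of the vertex set into boxes, the use of pairs that lie together in just one partition, and the parity count that produces~$\kappa$. The extremal inequality of~\cite{BPST} is also proved one coordinate at a time, and the three cases in our proof of Lemma~\ref{lem:extend} have counterparts in that induction. Lemma~\ref{lem:degrees} extends a lemma of~\cite{FHK} on complete graphs by the same Fourier method. Revealing some edges and using the others to randomise the degrees is also part of the second moment arguments in~\cite{FHK}.

Theorem~\ref{thm:main2} is proved in Section~\ref{sec:proof}, apart from two lemmas that are proved in Section~\ref{sec:lemmas}. For $q=2$ the limit is not Poisson. It is found in~\cite{BPST} by a separate argument, which we do not revisit.

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:proof}

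We write $(Y)_k=Y(Y-1)\cdots(Y-k+1)$ and use the standard criterion for Poisson convergence.

\begin{theorem}[see~\cite{Bol}, Theorem 1.22]\label{thm:moments}
If $Y_n$ are random variables with values in $\{0,1,2,\dots\}$ and\/ $\E (Y_n)_k\to\lambda^k$ for every $k\ge1$, then $Y_n\xrightarrow{d}\Po(\lambda)$.
\end{theorem}

Throughout, $q$ and $k$ are fixed and $n\to\infty$. All estimates are uniform in the partitions and vertices involved, and distances between distributions are measured in total variation.

Write $A(v)$ for the part of a partition $A$ that contains~$v$. The \emph{boxes} of a tuple of partitions $\A=(A^{(1)},\dots,A^{(k)})$ are the $q^k$ sets $A^{(1)}_{i_1}\cap\dots\cap A^{(k)}_{i_k}$, and we refer to $i_1,\dots,i_k$ as the \emph{coordinates} of the box and of its vertices. We call $\A$
\begin{itemize}[itemsep=0mm]
\item \emph{good} if every $A^{(j)}$ is good;
\item \emph{proper} if no $A^{(j)}$ has an empty part or is a reordering of another entry;
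\item \emph{generic} if every box has at least $n/(2q)^k$ vertices.
\end{itemize}
Generic tuples are proper. The empty tuple has the single box $[n]$ and is generic. By the law of large numbers, all but $o(q^{kn})$ of the $q^{kn}$ tuples of length $k$ are generic. The theorem will follow from the two estimates
\begin{align}
\sum_{\A\text{ generic}}\Prb(\A\text{ is good})&=\kappa^k+o(1),\label{eq:generic}\\
\sum_{\A\text{ proper, not generic}}\Prb(\A\text{ is good})&=o(1),\label{eq:rest}
\end{align}
where both sums are over tuples of length $k\ge1$.

We begin with~\eqref{eq:generic}. For an integer $t$, put $g(t)=1$ if $q$ is odd and $g(t)=1+(-1)^t$ if $q$ is even. The first of our two deferred lemmas says that the handshake lemma is the only obstacle to the equidistribution of degrees.

\begin{lemma}\label{lem:degrees}
Fix $\delta>0$. Let $H$ be a graph on $m$ vertices in which any two vertices have at least $\delta m$ common neighbours, and form $H'$ by keeping each edge independently with probability~$1/2$. Then as $m\to\infty$, uniformly in $H$ and in the integers~$b_v$,
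\[
\Prb\big(d_{H'}(v)\equiv b_v \bmod q\text{ for all }v\big)=q^{-m}\Big(g\big(\textstyle\sum_v b_v\big)+o(1)\Big).
\]
\end{lemma}

Let $\A$ be generic. Define a graph $H_{ij}$ on $A^{(j)}_i$ by joining two vertices if they differ in every coordinate other than the $j$th. An edge of $H_{ij}$ lies inside no part of the tuple except~$A_i^{(j)}$, so these graphs are edge-disjoint. Given $u,v\in A_i^{(j)}$, as $q\ge3$ there is a box in $A_i^{(j)}$ that differs from both $u$ and $v$ in every coordinate other than the $j$th. Hence $u$ and $v$ have at least $n/(2q)^k-2$ common neighbours in~$H_{ij}$.

Reveal $G$ on all pairs that belong to no~$H_{ij}$. The degree condition on $A_i^{(j)}$ now prescribes the degrees of $G\cap H_{ij}$ modulo~$q$, namely $b_v=r_i-d'(v)$, where $d'(v)$ counts the revealed edges at $v$ inside~$A_i^{(j)}$. These $kq$ conditions are independent, and $\sum_v b_v$ has the parity of $r_i|A_i^{(j)}|$. So Lemma~\ref{lem:degrees} gives
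\[
\Prb(\A\text{ is good})=q^{-kn}\Big(\prod_{j=1}^k\gamma(A^{(j)})+o(1)\Big),
\qquad\text{where}\quad \gamma(A)=\prod_{i=1}^q g(r_i|A_i|).
\]
Since $\gamma$ is bounded and almost all tuples are generic, the sum in~\eqref{eq:generic} equals $(\E\gamma(A))^k+o(1)$ for a uniformly random partition~$A$. If $q$ is odd then $\gamma=1$. If $q$ is even, let $O=\{i:r_i\text{ is odd}\}$ and expand the product to get
\[
\E\gamma(A)=2^c\sum_{S\subseteq O}\E(-1)^{\sum_{i\in S}|A_i|}=2^c\sum_{S\subseteq O}\Big(1-\frac{2|S|}{q}\Big)^n.
\]
All terms tend to zero except those with $S=\emptyset$ or $S=[q]$. The latter occurs only when $c=0$, and is then $(-1)^n=1$. In each case $\E\gamma(A)\to\kappa$, which proves~\eqref{eq:generic}.

\medskip
We turn to~\eqref{eq:rest}. Let $N$ be a uniformly random subset of $[n]$, to be thought of as the neighbourhood of a vertex. Call a set \emph{large} if it has at least $\sqrt n$ elements. A $\mathrm{Bin}(m,1/2)$ variable becomes uniform modulo $q$ as $m\to\infty$, so
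\begin{equation}\label{eq:uniform}
\text{if $U$ is large, then $|N\cap U|\bmod q$ is within $o(1)$ of uniform.}
\end{equation}
Given any $k$-tuple $\A$, a vertex $v$ and a set $S\subseteq[n]$, put
\[
D_v(S)=\big(|S\cap A^{(1)}(v)|,\dots,|S\cap A^{(k)}(v)|\big)\in(\Z/q\Z)^k.
\]
This vector depends on $S$ only through the residues $|S\cap V|\bmod q$, where $V$ runs over the boxes. Define the \emph{weight} of $\A$ by
\[
w(\A)=\prod_{v\in[n]}p_v(\A),\qquad\text{where}\quad p_v(\A)=\max_{\bb}\Prb\big(D_v(N)=\bb\big).
\]
Note that $p_v(\A)\ge q^{-k}$, and that the empty tuple has weight~$1$.

\begin{lemma}\label{lem:weight}
Every $k$-tuple $\A$ satisfies $\Prb(\A\text{ is good})\le e^{o(n)}w(\A)$.
\end{lemma}
\begin{proof}
Let $R$ consist of $\lceil\sqrt n\rceil$ vertices from each large box and all vertices of the other boxes. By~\eqref{eq:uniform}, the distributions of $D_v(N\cap R)$ and $D_v(N)$ are within $o(1)$ of each other. Reveal $G-R$. For $v\notin R$, let $N_v$ be the set of neighbours of $v$ in~$R$. These are independent uniformly random subsets of~$R$, and for $\A$ to be good each $D_v(N_v)$ must take a prescribed value. Thus
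\[
\Prb(\A\text{ is good})\le\prod_{v\notin R}\big(p_v(\A)+o(1)\big).
\]
The lemma follows because $p_v(\A)\ge q^{-k}$ and $|R|=o(n)$.
\end{proof}

The second deferred lemma describes the effect of appending a partition $B$ to a tuple~$\A$.

\begin{lemma}\label{lem:extend}
Let $\A$ be a $k$-tuple of partitions, where $k\ge0$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0mm]
\item The sum of $w(\A,B)$ over all partitions $B$ is at most $e^{o(n)}w(\A)$.
\item If $\A$ is generic, then the sum of $w(\A,B)$ over those $B$ for which $(\A,B)$ is proper but not generic is at most $e^{-\Omega(n)}w(\A)$.
\end{enumerate}
\end{lemma}

Group the tuples in~\eqref{eq:rest} by the least $j$ for which $(A^{(1)},\dots,A^{(j)})$ is not generic. Within each group, sum the weights over $A^{(k)},A^{(k-1)},\dots,A^{(1)}$ in turn, using part~(ii) for $A^{(j)}$ and part~(i) for the others. The total weight is at most $ke^{o(n)-\Omega(n)}$, and now Lemma~\ref{lem:weight} gives~\eqref{eq:rest}.

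\medskip
It remains to pass from ordered partitions to~$X_n$. In a single partition~$A$, all but $q\sqrt n$ vertices lie in large parts, so $w(A)\le q^{-n}e^{o(n)}$ by~\eqref{eq:uniform}. At most $q(q-1)^n$ partitions have an empty part, so by Lemma~\ref{lem:weight} the probability that any of them is good is~$o(1)$. We may therefore replace $X_n$ by the count $Y_n$ that omits them.

Each object counted by $Y_n$ corresponds to exactly $F=\prod_x a_x!$ good ordered partitions. These are all of its good reorderings, since a non-empty part determines its residue. Hence, by~\eqref{eq:generic} and~\eqref{eq:rest},
\[
F^k\,\E(Y_n)_k=\sum_{\A\text{ proper}}\Prb(\A\text{ is good})\longrightarrow\kappa^k,
\]
and Theorem~\ref{thm:main2} follows from Theorem~\ref{thm:moments}.\qed

\section{Proofs of Lemmas~\ref{lem:degrees} and~\ref{lem:extend}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:degrees}]
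By Fourier inversion, $q^m$ times the probability in question is
\[
\sum_{z}\ \prod_v z_v^{-b_v}\prod_{uv\in E(H)}\frac{1+z_uz_v}{2},
\]
where $z$ runs over all assignments of $q$th roots of unity to the vertices. Call an edge $uv$ a \emph{conflict} if $z_uz_v\ne1$. Its factor then has modulus at most $\rho=\cos(\pi/q)<1$. The constant assignment $1$, together with the constant $-1$ when $q$ is even, contributes $g(\sum_v b_v)$. The other constant assignments make every edge a conflict, and contribute~$o(1)$.

Suppose that the most frequent value of $z$ occurs $m-t$ times, where $t\ge1$. There are at most $q(qm)^t$ such assignments. Each has at least $mt$ ordered pairs $(u,v)$ with $z_u\ne z_v$, and so at least $\delta m^2t$ walks $(u,x,v)$ in $H$ with $z_u\ne z_v$. Every such walk contains a conflict, and an edge lies in at most $4m$ of them, so there are at least $\delta mt/4$ conflicts. Thus the non-constant assignments contribute at most
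\[
\sum_{t\ge1}q\big(qm\rho^{\delta m/4}\big)^t=o(1)
\]
in absolute value.
\end{proof}

For the rest of the section fix a $k$-tuple~$\A$. Boxes and the maps $D_v$ always refer to~$\A$. For a further partition~$B$, put $\theta_v=p_v(\A,B)/p_v(\A)$, so that
\[
\frac{w(\A,B)}{w(\A)}=\prod_v\theta_v.
\]
Here $p_v(\A,B)$ is the largest point probability of the pair $\big(D_v(N),\,|N\cap B(v)|\bmod q\big)$, so $\theta_v\le1$ always. We can do better in two situations. Say that $v$ is \emph{sensitive} if there are vertices $u\in B(v)$ and $u'\notin B(v)$ with $D_v(\{u\})=D_v(\{u'\})$. We allow $u=v$.

\begin{lemma}\label{lem:local}
Let $v$ be any vertex.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0mm]
\item If\/ $V\cap B(v)$ and $V\setminus B(v)$ are both large for some box~$V$, then $\theta_v\le1/q+o(1)$.
\item If $\A$ is generic and $v$ is sensitive, then $\theta_v\le3/4+o(1)$.
\end{enumerate}
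\end{lemma}
\begin{proof}
(a) Let $\xi$ and $\eta$ be the numbers of elements of $N$ in $V\cap B(v)$ and in $V\setminus B(v)$, taken modulo~$q$. By~\eqref{eq:uniform} we may treat them as exactly uniform, at a cost of $o(1)$ in any probability. Then $\xi$ is independent of the pair $(\xi+\eta,N\setminus V)$, and this pair determines both $D_v(N)$ and $|N\cap B(v)|-\xi$ modulo~$q$. So $|N\cap B(v)|\bmod q$ is uniform and independent of $D_v(N)$. Hence $p_v(\A,B)\le p_v(\A)/q+o(1)$.

(b) Take $u,u'$ as in the definition, and let $\mathcal E$ be the event that $N$ contains exactly one of them. Every box has linear size, so by~\eqref{eq:uniform} conditioning on $\mathcal E$ changes the distribution of $D_v(N)$ by~$o(1)$. On~$\mathcal E$, exchanging $u$ and $u'$ preserves $D_v(N)$ and changes $|N\cap B(v)|$ by~$\pm1$. Therefore, for all $\bb$ and~$b$,
\begin{align*}
\Prb\big(D_v(N)=\bb,\ |N\cap B(v)|\equiv b\big)
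&\le\Prb\big(D_v(N)=\bb\big)-\tfrac12\Prb\big(D_v(N)=\bb,\ \mathcal E\big)\\
&=\tfrac34\Prb\big(D_v(N)=\bb\big)+o(1).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:sensitive}
If $\A$ is generic and $(\A,B)$ is proper, then some box consists entirely of sensitive vertices.
\end{lemma}
\begin{proof}
If a box $V$ meets two parts of~$B$, then every $v\in V$ is sensitive: take $u=v$ and $u'\in V\setminus B(v)$. So assume that each box lies within a part of~$B$. Whether a vertex is sensitive then depends only on its box, so we may suppose for a contradiction that no vertex is sensitive.

As $B$ has more than one non-empty part, there are two boxes in different parts of $B$ that differ in only one coordinate, say the $j$th. All boxes are non-empty, so we can choose $u_i\in A_i^{(j)}$ for $i\in[q]$ that agree in all other coordinates and do not all lie in one part of~$B$. If $v\in A_i^{(j)}$, then $D_v(\{u_h\})$ is the same for all $h\ne i$. Since $v$ is not sensitive,
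\[
B(v)\text{ contains all or none of the $q-1$ vertices $u_h$ with $h\ne i$.}
\]
For $v=u_i$ it must be none, so each part of $B$ contains exactly one of $u_1,\dots,u_q$. As $q-1\ge2$, it must then be none for every $v\in A_i^{(j)}$, and so $u_i\in B(v)$. Thus $A_i^{(j)}\subseteq B(u_i)$ for every~$i$. This makes $B$ a reordering of~$A^{(j)}$, although $(\A,B)$ is proper.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Call the sets $V\cap B_i$ the \emph{cells} of the box~$V$. There are $O(1)$ ways to specify which pairs $(V,i)$ give large cells, so it suffices to sum over the partitions $B$ with one such specification. Let $s_V$ be the number of large cells in~$V$.

Only $O(\sqrt n)$ vertices lie outside the large cells, and there are $e^{o(n)}$ ways to choose them and their parts. Every other vertex of a box $V$ has $s_V$ possible parts. The number of partitions $B$ is therefore at most
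\[
e^{o(n)}\prod_{V:\,s_V\ge2}s_V^{|V|}.
\]
If $s_V\ge2$, then Lemma~\ref{lem:local}(a) applies to every vertex in a large cell of~$V$. Using $\theta_v\le 1$ for all remaining vertices, we obtain
\begin{equation}\label{eq:extend}
\sum_B\prod_v\theta_v\le e^{o(n)}\prod_{V:\,s_V\ge2}\Big(\frac{s_V}{q}\Big)^{|V|}.
\end{equation}
As $s_V\le q$, this proves~(i).

For~(ii), let $\A$ be generic and restrict the sum to those $B$ for which $(\A,B)$ is proper but not generic. Put $s=\max_V s_V$.

If $1<s<q$, then the right side of~\eqref{eq:extend} is $e^{-\Omega(n)}$, since every box has linear size.

If $s=1$, then there are only $e^{o(n)}$ partitions~$B$. Each has $\prod_v\theta_v\le e^{-\Omega(n)}$, by Lemma~\ref{lem:sensitive} and Lemma~\ref{lem:local}(b).

If $s=q$, then some box has all its cells large. With this box, Lemma~\ref{lem:local}(a) applies to every $v\in[n]$, and so $\prod_v\theta_v\le q^{-n}e^{o(n)}$. For a uniformly random~$B$, the size of each cell is binomial with mean at least $2n/(2q)^{k+1}$, which is twice what is needed for $(\A,B)$ to be generic. By Chernoff's inequality, at most $q^ne^{-\Omega(n)}$ partitions $B$ make $(\A,B)$ non-generic. The sum is again~$e^{-\Omega(n)}$.
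\end{proof}

\end{document}
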